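\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Bounded variation and the isomorphism of null recurrent Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Green functions of isomorphic null recurrent Markov shifts have a ratio of bounded variation along lacunary scales. Conversely, a ratio with summable Taylor coefficients yields an isomorphism, under a matching condition on the entropies. This gives a complete classification within smooth classes of chains. In particular, entropy and asymptotic type classify neither the symmetric random walks in the normal domain of attraction of a stable law, nor the zero type, power weakly mixing Markov shifts.
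\end{abstract}

\maketitle

\subsection*{Introduction}

Our subject is the isomorphism problem for the shifts of aperiodic, null recurrent Markov chains. These preserve an infinite measure and are basic examples of zero type transformations. Kosloff \cite{Kos} used a chain with return probabilities $1/\log(e+t)$ to obtain a flow which is both zero type and power weakly mixing.

In the positive recurrent case entropy is a complete invariant, by the theorem of Friedman and Ornstein \cite{FO}. In the null recurrent case there are two classical invariants. One is Krengel's entropy \cite{Kre}. The other is Aaronson's asymptotic type \cite{Aa1}, the rate of growth of $\sum_{k\le n}u_k$, where $u_k$ is the probability of being back at a fixed state at time $k$. Aaronson and Keane \cite{AK} proved that aperiodic recurrent random walks on $\bbZ$ with a finite seventh moment are all isomorphic. Their method combines the relative isomorphism theory with an equivalence relation on renewal sequences, and was developed further by Aaronson, Liggett and Picco \cite{ALP}. These results suggest that entropy and asymptotic type might be complete invariants, at least when $u_n$ is very regular.

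We show that they are not, and identify what is missing. Let $W$ be the ratio of the Green functions of two chains. In Section 1 we prove that if the shifts are isomorphic, or merely have a common extension, then $W$ has \emph{bounded variation} along every lacunary sequence of scales (Theorem \ref{thm:nec}). No regularity is assumed. The invariance of the asymptotic type gives only the convergence of $W(r)$ as $r\uparrow1$. In Section 2 we prove a converse: if the Taylor coefficients of $W$ are summable and the entropies match, then the shifts are isomorphic (Theorem \ref{thm:suf}).

For smooth return probabilities the two conditions coincide, and Section 3 gives the resulting classification (Theorem \ref{thm:class}). For instance, let $1<\gamma<2$ and consider the random walks on $\bbZ$ whose jump probabilities, for large $|k|$, are
\[
c\,|k|^{-1-\gamma}\Big(2+\frac{\sin\sqrt{\log|k|}}{(\log|k|)^{a}}\Big),\qquad a>0 .
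\]
They all have infinite entropy and asymptotically equal return probabilities. Those with $a>1/2$ are isomorphic to each other, and each $a\le1/2$ gives a different isomorphism class. We also show that the zero type, power weakly mixing Markov shifts of infinite entropy and asymptotic type $n/\log n$ cannot be classified by countable structures. We know of no earlier example of Markov shifts with asymptotically equal return probabilities and no common extension. For arbitrary chains a gap remains: we do not know whether the summability condition is necessary.

The proof of Theorem \ref{thm:nec} uses a compression of the set of visits to a state, in the sense of extremal set theory \cite{BL}. This reduces the problem to the mutual singularity of two explicit measures on $\bbN^{\bbN}$. The estimate which decides it is a nonlinear, Markovian relative of Lata\l a's inequality for combinations of products of independent variables \cite{La}. The proof of Theorem \ref{thm:suf} follows the plan of \cite{AK}, with the filling scheme (see \cite{Ro}) in place of the equivalence of renewal sequences.

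\subsection*{Preliminaries}

All transformations are invertible and preserve a $\sigma$-finite measure on a standard space. Factor maps and isomorphisms preserve the measure exactly. Two transformations are \emph{similar} if they are factors of a common one. Objects attached to a second transformation $\wt T$ carry a tilde.

Let $(w_i)_{i\in\bbZ}$ be independent \emph{letters} with a common law $\nu$, each having a length $\ell(w_i)\in\bbN$, and let $b>0$. The associated \emph{renewal shift} $T$ is the tower of height $\ell(w_0)$ over the shift on the letters, with the base $A$ given measure $b$. Its \emph{lifetime distribution} is $f_n=\nu(\ell=n)$. We write $e=H(\nu\mid\ell)\in[0,\infty]$ for the conditional entropy of a letter given its length. The Krengel entropy of $T$, which is an isomorphism invariant, is
\[
h(T)=b\,\big(H(f)+e\big).
\]

The shift of an irreducible recurrent Markov chain on a countable state space, with a stationary measure, is a renewal shift. Here $A$ is the event that the chain is at a fixed state at time $0$, and the letters are the excursions from that state. Throughout, a \emph{Markov shift} is aperiodic and null recurrent, so that $\gcd\{n:f_n>0\}=1$ and $\sum nf_n=\infty$.

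Let $B_e$ denote the Bernoulli shift of entropy $e\in[0,\infty]$, which is unique by Ornstein's theorem. We use Thouvenot's relative theory in the following form; see \cite{Th}, and also \cite{OW,AK}.

\begin{extthm}\label{ext:Th}
Let $Y$ be an ergodic probability preserving system. Every factor of $Y\times B_\infty$ which contains $Y$ is isomorphic to $Y\times B_e$, by a map which is the identity on $Y$. Here $e$ is the entropy of the factor relative to $Y$.
\end{extthm}

Take for $Y$ the process of lengths. It follows that a renewal shift is isomorphic to the tower over $Y\times B_e$ with the same heights. In particular, \emph{it is determined up to isomorphism by the triple $(f,b,e)$}.

\subsection*{The Green function and the Wiener algebra}

Put $F(z)=\sum f_nz^n$ and define the renewal sequence by $\sum u_nz^n=1/(1-F(z))$. For a Markov shift, $u_n$ is the $n$-step return probability.

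\begin{defn*}
The \emph{Green function} of $T$ and the \emph{Green ratio} of $T$ and $\wt T$ are
\[
U(z)=\frac1b\sum_{n\ge0}u_nz^n=\frac{1}{b(1-F(z))},\qquad W(z)=\frac{\wt U(z)}{U(z)} .
\]
\end{defn*}

The Wiener algebra $\cA$ consists of the power series $\sum c_nz^n$ for which the norm $\sum|c_n|$ is finite. A sequence $(c_n)$ has \emph{bounded variation} if $\sum|c_{n+1}-c_n|<\infty$. The next result is Aaronson's invariance of the asymptotic type; see \cite{Aa1} and \cite[Chapter 3]{Aa2}.

\begin{extthm}\label{ext:Aa}
If the Markov shifts $T$ and $\wt T$ are similar, then $b^{-1}\sum_{k\le n}u_k\sim\wt b^{-1}\sum_{k\le n}\wt u_k$. Consequently $W(r)\to1$ as $r\uparrow1$.
\end{extthm}

\section{Similar shifts have a Green ratio of bounded variation}

\begin{thm}\label{thm:nec}
Let $T$ and $\wt T$ be similar Markov shifts. If $r_j\uparrow1$ and $\liminf_j U(r_{j+1})/U(r_j)>1$, then
\[
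\sum_j|W(r_{j+1})-W(r_j)|<\infty .
\]
\end{thm}

We deduce this from Lemmas \ref{lem:overlap} and \ref{lem:bv}. Fix a common extension, with measure $\lambda$, and regard $A$ and $\wt A$ as subsets of it. The translates of $\wt A$ cover the space, so after replacing $\wt A$ by one of them we have $\lambda(A\cap\wt A)>0$.

Given $0=r_0<r_1<\cdots$ increasing to $1$, put $t_j=U(r_j)$ and $\Delta_j=t_{j+1}-t_j$. Define positive functions $\Lambda_j$ and $X_j$ on $\bbN^j$ by $\Lambda_0=b$ and
\begin{equation}\label{eq:Lambda}
X_j(y)=\frac1{\Delta_j\Lambda_j(y)},\qquad
\Lambda_{j+1}(y,n)=\Lambda_j(y)\,\frac{X_j(y)}{(1+X_j(y))^{n}} .
\end{equation}
Define $\wt\Lambda_j$ and $\wt X_j$ in the same way from $\wt b$ and $\wt t_j=\wt U(r_j)$.

\begin{lem}\label{lem:overlap}
For every $j$,
\[
\sum_{y\in\bbN^j}\min\big(\Lambda_j(y),\wt\Lambda_j(y)\big)\ge\lambda(A\cap\wt A).
\]
\end{lem}

\begin{proof}
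A point of the extension determines two subsets of $\bbZ$, its times of visit to $A$ and to $\wt A$. We denote them by the same letters.

Attach independent uniform variables in $[0,1]$ to the edges $\{n,n+1\}$ of $\bbZ$. Removing the edges whose variable exceeds $r_j$ cuts $\bbZ$ into finite intervals, the \emph{$j$-cells}. The $0$-cells are single points, and every $(j+1)$-cell is a union of $j$-cells. Let $\Phi$ be a translation invariant function of a $j$-cell and its contents. Its \emph{intensity} $\langle\Phi\rangle$ is the integral of $\Phi(I)/|I|$, where $I$ is the $j$-cell containing $0$, with respect to $\lambda$ and the edge variables. By invariance, the same number is obtained if the weight $\Phi(I)$ is distributed over $I$ in any other equivariant way. In particular $\langle|A\cap\wt A\cap I|\rangle=\lambda(A\cap\wt A)$.

We assign to each subset $E$ of a $j$-cell a \emph{shape} $\sh(E)\subset\bbN^j$. For $j=0$ the shape consists of the empty word if $E\neq\emptyset$, and is empty otherwise. If $E$ lies in a $(j+1)$-cell, then
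\[
\sh(E)=\big\{(y,n):\ y\in\sh(E\cap I)\text{ for at least $n$ of the $j$-cells }I\big\}.
\]
By induction, $|\sh(E)|=|E|$, and $E_1\subset E_2$ implies $\sh(E_1)\subset\sh(E_2)$. Hence
\[
|\sh(A\cap I)\cap\sh(\wt A\cap I)|\ge|A\cap\wt A\cap I| .
\]
The lemma follows once we show that $\Lambda_j(y)$ is the intensity of the $j$-cells $I$ with $y\in\sh(A\cap I)$. The same argument then applies to $\wt\Lambda_j$.

This is clear for $j=0$. Assume it for $j$. Seen from a point of $A$, the gaps between consecutive points of $A$, together with their edge variables, are independent and identically distributed. A gap is cut at level $j$ with probability $1-F(r_j)=1/(bt_j)$. So the $j$-cells which meet $A$ have intensity $1/t_j$, and their shapes are independent and identically distributed. Two consecutive such cells lie in different $(j+1)$-cells with probability $\kappa=t_j/t_{j+1}$. These events are independent of each other and of the shapes.

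Mark the cells whose shape contains $y$. A cell meeting $A$ is marked with probability $\pi=t_j\Lambda_j(y)$. Two consecutive marked cells therefore lie in the same $(j+1)$-cell with probability
\[
\sum_{k\ge1}\pi(1-\pi)^{k-1}(1-\kappa)^k=\frac{\pi(1-\kappa)}{\kappa+\pi(1-\kappa)}=\frac1{1+X_j(y)},
\]
independently for different pairs. Thus a marked cell is the $n$-th marked cell of its $(j+1)$-cell with probability $X_j(y)(1+X_j(y))^{-n}$. Such cells correspond bijectively to the $(j+1)$-cells whose shape contains $(y,n)$. This proves the claim for $j+1$.
\end{proof}

\begin{lem}\label{lem:bv}
There are $r_*<1$ and $L\ge2$, depending only on the common extension, with the following property. If $r_1\ge r_*$ and $t_{j+1}\ge(L+1)t_j$ for all $j\ge1$, then $\sigma_j=\wt\Delta_j/\Delta_j$ has bounded variation.
\end{lem}

\begin{proof}
By Theorem \ref{ext:Aa} we may choose $r_*$ so that $|W-1|\le1/10$ on $[r_*,1)$. Then for $j\ge1$ we have $1/2\le\sigma_j\le2$ and $\Delta_{j+1}\ge L\Delta_j$, and $\sigma_j\to1$. Put
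\[
d_j=\sigma_{j+1}/\sigma_j-1 .
\]
We must show that $\sum|d_j|<\infty$. The constants $C,c_0,\eta,K$ below do not depend on $L$ or on $(r_j)$, and $L$ is chosen after them.

\emph{Step 1: a martingale.} The functions $\Lambda_j/b$ are the marginals of a probability measure $Q$ on $\bbN^\bbN$. Write $N_0,N_1,\dots$ for the coordinates, and $\bbE_j$ for the expectation given $N_0,\dots,N_{j-1}$. By \eqref{eq:Lambda}, $N_j$ takes the value $n$ with conditional probability $X_j(1+X_j)^{-n}$, and
\[
X_{j+1}=\frac{\Delta_j}{\Delta_{j+1}}(1+X_j)^{N_j},\qquad
\wt X_{j+1}=\frac{\wt\Delta_j}{\wt\Delta_{j+1}}(1+\wt X_j)^{N_j}.
\]
Summing a geometric series gives, for $j\ge1$,
\begin{equation}\label{eq:half}
\bbE_jX_{j+1}^{1/2}\le L^{-1/2}\big(1+\sqrt{1+X_j}\big)\le2L^{-1/2}\sqrt{1+X_j}.
\end{equation}

The ratio $M_j=\wt\Lambda_j/\Lambda_j$ is a positive $Q$-martingale with mean $\wt b/b$. Put $\delta=\lambda(A\cap\wt A)/b$. Lemma \ref{lem:overlap} gives $\bbE\min(1,M_\infty)\ge\delta$, so $Q(M_\infty\ge\delta/2)\ge\delta/2$. By optional stopping, for any $C_0>1$,
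\[
Q\big(\sup M_j>C_0\big)\le\frac{\wt b}{bC_0},\qquad
Q\big(\inf M_j<1/C_0,\ M_\infty\ge\delta/2\big)\le\frac{2}{\delta C_0}.
\]
Now $X_j/\wt X_j=\sigma_jM_j$. Hence there is $C\ge2$ such that
\[
\tau=\inf\{j\ge1:\ X_j/\wt X_j\notin[1/C,C]\}
\]
satisfies $Q(\tau=\infty)\ge\delta/4$. By \eqref{eq:half}, $\limsup\bbE X_j^{1/2}\le4L^{-1/2}$ when $L\ge16$. So if $L$ is large,
\begin{equation}\label{eq:alive}
Q(j<\tau,\ X_j\le1)\ge\delta/8\qquad\text{for all large }j .
\end{equation}

Define
\[
R_j=\frac{X_j}{\wt X_j}-1,\qquad \rho_j=\frac{1+X_j}{1+\wt X_j},\qquad
Y_j=\frac{\wt X_j}{1+\wt X_j}\sum_{i=0}^{N_j-1}\rho_j^{\,i}.
\]
Then $\rho_j-1=R_j\wt X_j/(1+\wt X_j)$, and direct computation gives
\begin{equation}\label{eq:rec}
\rho_j^{N_j}=1+Y_jR_j,\qquad R_{j+1}=Y_jR_j+d_j\rho_j^{N_j},\qquad \bbE_jY_j=1 .
\end{equation}
In particular $\bbE_j\rho_j^{N_j}\le C$ on $\{j<\tau\}$.

\emph{Step 2: contraction of square roots.} Put $\omega_j=1+X_j^{1/4}$. We claim that there is $c_0\in(0,1)$ such that, for large $L$, on $\{1\le j<\tau\}$,
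\begin{equation}\label{eq:contr}
\bbE_j\big(Y_j^{1/2}\omega_{j+1}\big)\le(1-c_0)\,\omega_j,\qquad
\bbE_j\big(\rho_j^{N_j/2}\omega_{j+1}\big)\le3\sqrt C\,\omega_j .
\end{equation}
The second bound follows from the Cauchy--Schwarz inequality and \eqref{eq:half}. In the same way, the first expectation is at most $\bbE_jY_j^{1/2}+\sqrt2L^{-1/4}\omega_j$. It therefore suffices to bound $\bbE_jY_j^{1/2}/\omega_j$ away from $1$.

Let $\epsilon=1/(4C)$. If $X_j\ge\epsilon$, the ratio is at most $1/(1+\epsilon^{1/4})$. If $X_j<\epsilon$, the event $N_j\le\epsilon/X_j$ has conditional probability at least $1-\exp(-\epsilon/4)$. On this event
\[
Y_j\le CX_jN_j(1+X_j)^{N_j}\le C\epsilon\exp(\epsilon)\le1/2 .
\]
Since $\bbE_jY_j^{1/2}=1-\frac12\bbE_j(1-Y_j^{1/2})^2$, the claim follows.

\emph{Step 3: a submartingale.} Choose $\eta\in(0,1/2]$ and $K\ge1$ with
\[
\sqrt{1+\eta}\,(1-c_0/2)\le1-c_0/4,\qquad 3\sqrt{C/K}\le c_0/2,\qquad C/K\le c_0/8 .
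\]
Let $D_j=\sup_{i\ge1}|d_i|(1+\eta)^{-|i-j|}$. We may assume that $d$ is not identically zero. Then $D_j>0$, $D_j\to0$, and consecutive terms differ by a factor of at most $1+\eta$. Put
\[
H_j=\omega_j\sqrt{KD_j|R_j|},\qquad V_j=(|R_j|-H_j)_+,\qquad \Gamma_j=\bbE_jV_{j+1}-V_j .
\]
Suppose that $j<\tau$ and $V_j>0$. Then $H_j\ge KD_j\omega_j^2$. By \eqref{eq:rec} and \eqref{eq:contr},
\begin{align*}
\bbE_jH_{j+1}&\le\sqrt{1+\eta}\,\big((1-c_0)H_j+3\sqrt{CK}\,D_j\omega_j\big)\le(1-c_0/4)H_j,\\
\bbE_j|R_{j+1}|&\ge|R_j|-CD_j\ge|R_j|-c_0H_j/8 .
\end{align*}
Hence
\begin{equation}\label{eq:gain1}
\Gamma_j\ge c_0D_j/8\qquad\text{on }\{j<\tau,\ V_j>0\}.
\end{equation}
If $V_j=0$, then trivially $\Gamma_j\ge0$. So $V_{j\wedge\tau}$ is a submartingale. It is bounded in $L^1$, because $V_j\le1+2M_j$. Therefore
\begin{equation}\label{eq:total}
\sum_{j\ge1}\bbE(\Gamma_j;\ j<\tau)<\infty .
\end{equation}

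\emph{Step 4: a strict gain.} There is $c_1>0$ such that, for all large $j$,
\begin{equation}\label{eq:gain2}
\Gamma_j\ge c_1D_j\qquad\text{on }\{j<\tau,\ X_j\le1,\ |R_j|\ge D_j/100\}.
\end{equation}
By \eqref{eq:gain1} we need only consider $V_j=0$, in which case $|R_j|\le4KD_j$. Put $J=10^4K$ and require $L\ge\exp(2J)$. The event
\[
J/X_j\le N_j\le2J/X_j
\]
has conditional probability at least $\frac12\exp(-J)$, and on it $X_{j+1}\le1$. As $j\to\infty$ we also have on it, uniformly, $\wt X_j/X_j\to1$ and $\rho_j^{\,i}\to1$ for $i\le N_j$. So for large $j$ we get $Y_j\ge J/3$ and
\[
|R_{j+1}|\ge JD_j/300-2D_j\ge30KD_j .
\]
Since $\omega_{j+1}\le2$ and $D_{j+1}\le\frac32D_j$, it follows that $H_{j+1}\le|R_{j+1}|/2$. Thus $V_{j+1}\ge15KD_j$ on this event, which proves \eqref{eq:gain2}.

\emph{Step 5: conclusion.} Call $j$ a \emph{peak} if $D_j=|d_j|$. The supremum defining any $D_j$ is attained, and it is attained at a peak. Hence $\sum_j|d_j|\le\sum_jD_j$ is at most a constant times the sum of $D_j$ over the peaks.

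Let $j$ be a large peak, and suppose that $j<\tau$, $X_j\le1$ and $|R_j|<D_j/100$. By Markov's inequality and \eqref{eq:half}, if $L$ is large then with conditional probability at least $4/5$ we have both $Y_j\le10$ and $X_{j+1}\le1$. In that case \eqref{eq:rec} gives $D_j/2\le|R_{j+1}|\le2D_j$. So $j+1<\tau$, and \eqref{eq:gain2} applies at time $j+1$. If instead $|R_j|\ge D_j/100$, then \eqref{eq:gain2} applies at time $j$. By \eqref{eq:alive} there is thus $c_2>0$ such that, at every large peak,
\[
\bbE(\Gamma_j;\ j<\tau)+\bbE(\Gamma_{j+1};\ j+1<\tau)\ge c_2D_j .
\]
Together with \eqref{eq:total}, this shows that $\sum|d_j|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Suppose first that $(r_j)$ satisfies the assumptions of Lemma \ref{lem:bv}. We have
\[
W(r_{j+1})-\sigma_j=\frac{t_j}{t_{j+1}}\big(W(r_j)-\sigma_j\big),
\]
and so
\[
|W(r_{j+1})-\sigma_{j+1}|\le\tfrac12|W(r_j)-\sigma_j|+|\sigma_{j+1}-\sigma_j| .
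\]
Hence $W(r_j)-\sigma_j$ is summable, and $W(r_j)$ has bounded variation.

In general, for every large $m$ this applies to a tail of each subsequence $(r_{i+jm})_j$. Thus $\sum_j|W(r_{j+m})-W(r_j)|<\infty$. Use this for two consecutive values of $m$ and subtract.
\end{proof}

\section{A summable Green ratio gives an isomorphism}

\begin{thm}\label{thm:suf}
Let $T$ and $\wt T$ be Markov shifts with $W\in\cA$ and $W(1)=1$. Then they are similar. If moreover $h(T)=h(\wt T)<\infty$, or $e=\wt e=\infty$, then they are isomorphic.
\end{thm}

When $H(f)$ and $H(\wt f)$ are finite, the additional assumption says just that $h(T)=h(\wt T)$.

We first make $W$ close to $1$ by thinning. Mark each letter independently with probability $p$, and group the letters into words which begin at the marks. The marked system is a renewal shift with base measure $pb$. Its lifetime distribution and Green function are given by
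\[
F_p=\frac{pF}{1-(1-p)F},\qquad U_p=U+\frac1{pb}-\frac1b .
\]
Thin $\wt T$ with the probability $\wt p=pb/\wt b$, so that the base measures agree, and let $W_p$ be the new Green ratio.

\begin{lem}\label{lem:thin}
If $W\in\cA$ and $W(1)=1$, then $W_p(1)=1$ and $\|W_p-1\|\to0$ as $p\to0$.
\end{lem}

\begin{proof}
Let $G_p=U/U_p=p/(1-(1-p)F)$, which has norm one. Then
\[
W_p-1=(W-1)G_p+\big(1/b-1/\wt b\big)\,pb\,(1-F_p).
\]
Both terms vanish at $1$, and the second has norm $O(p)$. Also $(1-F)G_p=p(1-F_p)$ has norm at most $2p$. By aperiodicity, $1-F$ vanishes on the unit circle only at $1$. By the Wiener--Ditkin theorem \cite[Chapter VIII]{Kat}, its multiples by absolutely convergent Fourier series are dense among the absolutely convergent Fourier series vanishing at $1$. Approximating $W-1$ by such a multiple shows that $\|(W-1)G_p\|\to0$.
\end{proof}

\begin{lem}\label{lem:fill}
Let two renewal shifts have the same base measure $b$, and suppose that $W(1)=1$ and $\|W-1\|<1/2$. Attach an independent uniform variable to every letter. Then in each system the letters can be grouped into independent, identically distributed words, by a shift equivariant rule which uses only the lengths and the uniform variables. The two resulting renewal shifts have the same lifetime distribution and the same base measure.
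\end{lem}

\begin{proof}
Put $v_0=\wt v_0=1$, and for $n\ge1$ define recursively
\begin{gather*}
x_n=\sum_{i<n}v_if_{n-i},\qquad \wt x_n=\sum_{i<n}\wt v_i\wt f_{n-i},\qquad g_n=\min(x_n,\wt x_n),\\
v_n=x_n-g_n,\qquad \wt v_n=\wt x_n-g_n .
\end{gather*}
The generating functions satisfy $v(1-F)=1-g=\wt v(1-\wt F)$. Since $W=(1-F)/(1-\wt F)$, this gives $\wt v=Wv$. For $n\ge1$ one of $v_n,\wt v_n$ is zero, so
\[
\sum_{n=1}^{k}v_n\le\sum_{n=1}^k|\wt v_n-v_n|\le\|W-1\|\sum_{n=0}^kv_n .
\]
Hence $\mu=\sum_{n\ge0}v_n<2$. Moreover $\sum_{n\ge0}\wt v_n=W(1)\mu=\mu$, and $\sum g_n=1$.

Start reading the letters of the first system at the index $i$. Whenever the total length read reaches a value $n$, use the uniform variable of the last letter to stop with probability $g_n/x_n$. By induction, we stop at total length $n$ with probability $g_n$, and we pass through $n$ without stopping with probability $v_n$. So the word read has length distribution $g$, and its number of letters $\tau_i$ has mean $\mu$.

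Call an index $k$ \emph{covered} if $i<k<i+\tau_i$ for some $i$. This has probability at most $\mu-1<1$. By ergodicity, uncovered indices occur infinitely often in both directions. Every orbit of $i\mapsto i+\tau_i$ passes through all the uncovered indices beyond its starting point. The orbits starting at uncovered indices therefore define a single stationary grouping into words. Whether a word starts at $k$ depends only on the letters and variables before $k$. So the words are independent and identically distributed, and the new base has measure $b/\mu$.

The same construction in the second system gives the same $g$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
By Lemmas \ref{lem:thin} and \ref{lem:fill}, $T$ and $\wt T$ have extensions which are renewal shifts with the same lifetime distribution $g$ and the same base measure. Forgetting everything but the lengths of the words gives a common factor of these extensions. Their relatively independent joining over it is a common extension of $T$ and $\wt T$.

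For the isomorphism we must find the extra randomness inside $T$ and $\wt T$. We may assume that $e>0$. Indeed, if $e=0$, choose $k$ with $f_k>0$ and group the letters into words which begin at the letters of length $k$. This multiplies $U$ by $(1-F+f_kz^k)/f_k$, an invertible element of $\cA$ with value $1$ at $1$. It preserves aperiodicity. The new conditional entropy is positive, since letters of different lengths can be permuted within a word. Likewise we may assume that $\wt e>0$.

Let $H(p)$ be the entropy of $(p,1-p)$. For small $p$ we have $B_e\cong B_{H(p)}\times B_{e-H(p)}$. By Theorem \ref{ext:Th}, the marks used for thinning can thus be realised in $T$ itself. So $T$ is isomorphic to a renewal shift with lifetime generating function $F_p$, base measure $pb$, and conditional entropy
\[
e_p\ge(e-H(p))/p .
\]
Choose $p$ so small that $\|W_p-1\|<1/2$ and $e_p>\log2$, and that the corresponding inequality holds for $\wt T$.

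Let $Y$ be the process of lengths of the thinned system. Let $\widehat Y$ be $Y$ together with the indicator of the indices at which the words of Lemma \ref{lem:fill} begin. It is a factor of $Y\times B_\infty$ containing $Y$, with relative entropy $e'\le\log2$. By Theorem \ref{ext:Th},
\[
Y\times B_{e_p}\cong\widehat Y\times B_{e_p-e'}
\]
by a map which is the identity on $Y$. Hence $T$ is isomorphic to a renewal shift with lifetime distribution $g$ and base measure $pb/\mu$. The same is true of $\wt T$.

If $e=\wt e=\infty$, both of these renewal shifts have infinite conditional entropy. If $h(T)=h(\wt T)<\infty$, their conditional entropies agree by the formula for the Krengel entropy. In either case they have the same triple, so they are isomorphic.
\end{proof}

By aperiodicity $u_n>0$ for all large $n$. For such $n$ put
\[
q_n=\frac{\wt u_n/\wt b}{u_n/b}.
\]

\begin{cor}\label{cor:bv}
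If $(q_n)$ has bounded variation and tends to $1$, then $W\in\cA$ and $W(1)=1$. So Theorem \ref{thm:suf} applies.
\end{cor}

\begin{proof}
Put $P_k(z)=(1-F(z))\sum_{n\le k}u_nz^n$. Then $1-P_k$ is the generating function of the first renewal after time $k$. So $\|P_k\|=2$ and $P_k(1)=0$. Define $q_n$ arbitrarily where it is undefined. Summation by parts gives
\[
W=1+\sum_{k\ge0}(q_k-q_{k+1})P_k+(1-F)P,
\]
where $P$ is a polynomial.
\end{proof}

\section{The classification of smooth Markov shifts}

Call a function $\varphi$ on $\mathbb R$ \emph{admissible} if it is $C^2$, bounded away from $0$ and $\infty$, and $\int|\varphi''|<\infty$. Then $\varphi'$ tends to $0$ at infinity, and $\varphi'\in L^2$ by integration by parts. It follows that products and real powers of admissible functions are admissible. Only the values of $\varphi$ near $+\infty$ matter, and we take it to be constant near $-\infty$.

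\begin{thm}\label{thm:class}
Let $T$ and $\wt T$ be Markov shifts such that $\sum_{k\le n}u_k$ is regularly varying with positive index. Assume that $q_n=c_n\varphi(\log n)$ for large $n$, where $\varphi$ is admissible and $(c_n)$ has bounded variation and a positive limit. Then:

(1) $T$ and $\wt T$ are similar if and only if $q_n\to1$ and $\int|\varphi'|<\infty$.

(2) $T$ and $\wt T$ are isomorphic if and only if these two conditions hold and $h(T)=h(\wt T)$.
\end{thm}

\begin{proof}
We have $\sum_{k\ge n}f_k=O\big(1-F(\exp(-1/n))\big)=O(n^{-\epsilon})$ for some $\epsilon>0$. So the lifetime has a finite logarithmic moment, and $H(f)<\infty$. The same holds for $\wt f$, since $q_n$ is bounded below. Sufficiency in both parts now follows from Corollary \ref{cor:bv} and Theorem \ref{thm:suf}.

Suppose that the shifts are similar. Let $r_j=\exp(-\exp(-j))$, and let $\alpha>0$ be the index. By Karamata's theorem $U(r_{j+1})/U(r_j)\to\exp(\alpha)$. So $W(r_j)$ has bounded variation, by Theorem \ref{thm:nec}.

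Fix a large $n_0$. Let $N_j$ take the value $n\ge n_0$ with probability proportional to $u_nr_j^n$, and put $\xi_j=\log N_j-j$. By Karamata's theorem and Potter's bounds \cite{BGT}, the $\xi_j$ converge in law and have uniformly exponential tails. In particular $\mu_j=\bbE\xi_j$ converges.

Write $\approx$ for equality up to a summable sequence. The tail bound gives
\[
\sum_j\bbE\big|c_{N_j}-c_{\lfloor\exp j\rfloor}\big|<\infty,\qquad
\sum_j\bbE\big|\varphi(j+\xi_j)-\varphi(j)-\xi_j\varphi'(j)\big|<\infty ,
\]
because $\sum|c_{n+1}-c_n|$ and $\int|\varphi''|$ are finite. As $1/U(r_j)$ is summable,
\[
W(r_j)\approx\bbE q_{N_j}\approx c_{\lfloor\exp j\rfloor}\big(\varphi(j)+\mu_j\varphi'(j)\big).
\]
So $\varphi(j)+\mu_j\varphi'(j)$ has bounded variation. Its increments are $\approx\varphi'(j)(1+\mu_{j+1}-\mu_j)$. Hence $\sum|\varphi'(j)|<\infty$, and therefore $\int|\varphi'|<\infty$. Now $q_n$ converges, and its limit is $1$ by Theorem \ref{ext:Aa}. Finally, isomorphic shifts have equal entropy.
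\end{proof}

\subsection{The random walk example.}

Fix $1<\gamma<2$. For an admissible $\varphi$, let $T_\varphi$ be the shift of a random walk on $\bbZ$ which jumps by $k\ne0$ with probability $\varphi(\log|k|)|k|^{-1-\gamma}$. We assume that these numbers have sum at most one, and put any remaining mass at $0$. The stationary measure is counting measure, and the Krengel entropy is infinite.

\begin{thm}\label{thm:walk}
The following are equivalent.

(i) $T_\varphi$ and $T_{\wt\varphi}$ are isomorphic, after multiplying one measure by a constant.

(ii) They are similar, after multiplying one measure by a constant.

(iii) $\wt\varphi/\varphi$ has bounded variation.
\end{thm}

\begin{proof}
We show that
\begin{equation}\label{eq:walk}
u_n\,n^{1/\gamma}\,\varphi\big(\gamma^{-1}\log n\big)^{1/\gamma}
\end{equation}
has bounded variation and a positive limit. Then the walk is null recurrent, and the theorem follows from Theorem \ref{thm:class}, applied with the admissible function $(\wt\varphi/\varphi)(\cdot/\gamma)^{-1/\gamma}$.

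The characteristic function $\chi$ of the jump is real, and $|\chi(\theta)|<1$ for $0<|\theta|\le\pi$. On a small interval $(0,\theta_0]$ write $\chi=\exp(-\Psi)$, and put $x=\log(1/\theta)$. In the series for $1-\chi(\theta)$ and for $\theta\chi'(\theta)$, the derivative of the $k$-th term with respect to $k$ is $O(\theta^2k^{-\gamma})$. So these series can be replaced by integrals over $(0,\infty)$, with an error $O(\theta^2)$.

Let $\zeta$ be the logarithm of a random variable with density proportional to $(1-\cos y)y^{-1-\gamma}$ on $(0,\infty)$. It has exponential tails. After a change of variables we get, for a constant $C_\gamma>0$,
\begin{align*}
\Psi(\theta)&=C_\gamma\theta^\gamma\,\bbE\varphi(x+\zeta)+O(\theta^2),\\
\theta\Psi'(\theta)&=\gamma\Psi(\theta)-C_\gamma\theta^\gamma\,\bbE\varphi'(x+\zeta)+O(\theta^2).
\end{align*}
Put $l=\log\varphi$, so that $l'\in L^2$ and $l''\in L^1$. Since $\varphi''\in L^1$ and $\varphi'\in L^2$, the last two formulas give
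\begin{equation}\label{eq:Psi}
\theta\Psi'(\theta)/\Psi(\theta)=\gamma-l'(x)+\epsilon(x),\qquad\int^\infty|\epsilon(x)|\,dx<\infty .
\end{equation}

Let $I(t)=\int_0^{\theta_0}\exp(-t\Psi)\,d\theta$, which is of order $t^{-1/\gamma}$. By Fourier inversion, $u_n=I(n)/\pi$ up to an exponentially small error. Put $s=\log t$. The measure $t\Psi\exp(-t\Psi)\,d\theta/I(t)$ has total mass
\[
m(s)=-\frac{d}{ds}\log I ,
\]
and its density in the variable $x$ is $O(\exp(-|x-s/\gamma|))$. Integration by parts shows that the integral of $\theta\Psi'/\Psi$ against this measure is $1$, up to an error exponentially small in $t$. By \eqref{eq:Psi}, and since $l''\in L^1$, the function $m(s)(\gamma-l'(s/\gamma))-1$ is integrable at infinity. As $l'\in L^2$ and $l'\to0$, so is
\[
m(s)-\gamma^{-1}-\gamma^{-2}l'(s/\gamma).
\]
Thus $\log I+s/\gamma+l(s/\gamma)/\gamma$ has an integrable derivative in $s$. This proves the assertion about \eqref{eq:walk}.
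\end{proof}

For the walks in the introduction, $\varphi_a(t)=c(2+t^{-a}\sin\sqrt t)$ for large $t$. This function is admissible, since $\varphi_a''(t)=O(t^{-1-a})$. For $a\ne a'$, the ratio $\varphi_a/\varphi_{a'}$ has bounded variation exactly when both $a$ and $a'$ exceed $1/2$. By the local limit theorem all these walks have asymptotically equal return probabilities, so no rescaling of the measures is needed.

\subsection{The power weakly mixing example.}

Recall that $T$ is \emph{zero type} if the measure of $E\cap T^{-n}E$ tends to $0$ for every set $E$ of finite measure. It is \emph{power weakly mixing} if $T^{l_1}\times\cdots\times T^{l_k}$ is ergodic for all nonzero integers $l_1,\dots,l_k$. We perturb the renewal function used in \cite{Kos}.

Fix a nonzero smooth function $\psi$, supported in $(0,1)$, with $|\psi'|,|\psi''|\le1/2$. For $x\in\{0,1\}^\bbN$ put
\[
h_x(s)=\sum_{k\ge1}\frac{x_k}{k}\,\psi(s-k),\qquad
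u^x_n=\frac{\exp h_x(\log\log(\mathrm e+n))}{\log(\mathrm e+n)} .
\]
Differentiating twice shows that $u^x$ is decreasing and log-convex, and $u^x_0=1$. By Kaluza's theorem \cite[Chapter 1]{Kin} it is a renewal sequence. Let $T_x$ be the product of the corresponding renewal chain, with base measure $1$, and the $(\frac12,\frac12)$ Bernoulli shift.

\begin{thm}\label{thm:pwm}
Every $T_x$ is a zero type, power weakly mixing Markov shift of infinite entropy and asymptotic type $n/\log n$. If $\sum_k|x_k-y_k|/k<\infty$, then $T_x$ and $T_y$ are isomorphic. Otherwise they are not even similar.
\end{thm}

\begin{proof}
The chain has a state of measure $1/2$ with return probabilities $u^x_n/2\sim1/(2\log n)$, $n\ge1$. This gives the asymptotic type and null recurrence, and hence zero type. The Bernoulli factor contributes infinite entropy, because the total measure is infinite. A product of nonzero powers of $T_x$ is the shift of an irreducible chain. As in \cite{Kos}, it is recurrent, and so ergodic, because $\sum_n\prod_iu^x_{|l_i|n}=\infty$.

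For the pair $T_x,T_y$ we have $q_n=\varphi(\log n)\to1$, where
\[
\varphi(t)=\exp\big((h_y-h_x)(\log\log(\mathrm e+\mathrm e^t))\big).
\]
This function is admissible, since $\varphi''(t)=O(t^{-2})$. Its total variation is comparable to $\sum_k|x_k-y_k|/k$. Apply Theorem \ref{thm:class}.
\end{proof}

The map $x\mapsto T_x$ is Borel. The equivalence relation $\sum_k|x_k-y_k|/k<\infty$ on $\{0,1\}^\bbN$ is not Borel reducible to the isomorphism of countable structures, by Hjorth's theory of turbulence \cite{Hj,Kan}. Hence no Borel assignment of numbers, sequences of numbers or countable structures is a complete isomorphism invariant for these Markov shifts.

\end{document}
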